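# On the averaged Green function of the Anderson model: differential transcendence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The averaged Green function of the Anderson model is the Stieltjes transform of its density of states. It has a closed form for Cauchy disorder, but none has been found for Anderson's uniform disorder, nor for the binary alloy. We prove that it satisfies no algebraic differential equation, at every positive disorder strength, in three settings: on $\mathbb Z^d$ for a class of laws containing the uniform one, on $\mathbb Z$ for all finitely supported laws, and on the Bethe lattice for all bounded laws. On $\mathbb Z^d$, the same holds for every bounded law with an atom, outside a countable set of disorder strengths. The proofs show that such an equation forces the density of states to be very regular at the edge of the spectrum, and that Lifshitz tails lack this regularity. The method also shows that the cogrowth series of $\mathbb Z\wr\mathbb Z^d$ and of non-abelian free solvable groups are differentially transcendental.

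## 1. Introduction

Let $X$ be the lattice $\mathbb Z^d$, or the Bethe lattice $\mathbb T_q$, that is, the regular tree of degree $q+1\ge3$. Its adjacency operator $A$ has norm $\kappa=2d$ in the first case and $\kappa=2\sqrt q$ in the second. The *Anderson model* [2] is the random operator on $\ell^2(X)$ given by
$$H=\kappa-A+\lambda V .$$
Here $\lambda>0$ is the disorder strength, and the potentials $V_x$ are independent with common law $\mu$. Unless stated otherwise, $\mu$ has compact support and is not a point mass. We study the *averaged Green function*
$$G(z)=\mathbb E\,\langle\delta_o,(H-z)^{-1}\delta_o\rangle ,$$
where $o$ is any vertex.

***Nature of the Green function.*** The search for exact formulas goes back to Dyson [9] and Schmidt [27] for disordered chains, and to Abou-Chacra, Anderson and Thouless [1] for the Bethe lattice. On $\mathbb Z$, the Thouless formula identifies $-G$ with the derivative of the complex Lyapunov exponent. The question is then a basic instance of the problem, stressed by Kingman [14], of computing the growth rate of a random matrix product.

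A few models with unbounded disorder have been solved; see [8] for a survey of the one-dimensional case. For instance, Cauchy disorder merely shifts $z$ in the free Green function [17], and white noise on the line leads to Airy functions [12]. These solutions are *D-algebraic*, meaning that
$$P(z,G,G',\dots,G^{(r)})=0$$
for some non-zero polynomial $P$ with complex coefficients. The D-algebraic class contains the algebraic functions, the solutions of linear differential equations with polynomial coefficients (*D-finite* functions), and the elliptic, modular and Painlevé functions. It is stable under field operations, composition, inversion and integration. A function outside this class is called *D-transcendental*.

No such solution is known for the two most classical laws, the uniform and the two-point law. Does one exist?

***Main results.*** We prove that $G$ is D-transcendental in all the cases of Table 1. Thickness is a mild condition, defined in Section 2.2. It holds whenever the mass of $\mu$ near the endpoint is bounded below by a power of the distance.

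| Graph | Law $\mu$ | Disorder strengths |
|---|---|---|
| $\mathbb Z^d$, $d\ge1$ | has a thick endpoint that is not an atom (uniform, semicircle, beta, …) | all |
| $\mathbb Z$ | has finite support | all |
| $\mathbb T_q$, $q\ge2$ | arbitrary | all |
| $\mathbb Z^d$, $d\ge1$ | has an atom | all but countably many |

*Table 1. Cases in which $G$ is D-transcendental.*

To our knowledge, the closest earlier results concern the regularity of the density of states. It has a singular component for certain binary alloys on $\mathbb Z$ [6], and it has infinitely many atoms in quantum percolation [7]. These facts exclude D-finiteness. They do not by themselves exclude non-linear equations, whose solutions may have natural boundaries.

A parallel question arises for the *cogrowth series* of a group, which counts closed walks in a Cayley graph. Bell and Mishna [4], extending work of Garrabrant and Pak [10], proved that it is not D-finite for amenable groups of superpolynomial growth. For a family of such groups, we strengthen this to D-transcendence.

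***Tools.*** At the bottom of the spectrum, the density of states vanishes to infinite order (a *Lifshitz tail*), so $G$ has a divergent Taylor series there. Smoothness at a singular point is also the starting point of [4]. We draw from it two necessary conditions for D-algebraicity.

The first says that the tail has a rational exponent, with no logarithmic correction. It builds on the theory of Maillet, Ramis, Malgrange and Sibuya [18, 29]. We use the classical idea of linearizing an equation at rapidly growing coefficients, recently applied to differential transcendence in [16].

The second says that a sufficiently thin tail has an analytic density, which satisfies a *linear* differential equation. This rules out atoms near the edge. It also rules out the periodic modulation of the tail that Nieuwenhuizen and Luck [19] described for random harmonic chains. We establish this modulation for all finite alloys on $\mathbb Z$, and prove that it has infinitely many harmonics. Earlier rigorous estimates for the binary alloy appear in [26, 28].

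***Outline of the paper.*** Section 2 states the theorems. The two necessary conditions are proved in Sections 3 and 4. Section 5 applies the first to $\mathbb Z^d$ and to the tree. Sections 6 and 7 apply the second to laws with atoms. Section 8 deals with groups.

## 2. Preliminaries and main results

The letters $c$ and $C$ denote positive constants that may change from line to line. We write $f\asymp g$ when $cg\le f\le Cg$.

### 2.1. The density of states

The *density of states* is the probability measure $\nu$ defined by $\int f\,d\nu=\mathbb E\langle\delta_o,f(H)\delta_o\rangle$. Thus
$$G(z)=\int\frac{d\nu(s)}{s-z}. \tag{2.1}$$

Adding a constant to $V$ translates $z$. Since $X$ is bipartite, replacing $V$ by $-V$ turns $G(z)$ into $-G(2\kappa-z)$. Neither operation affects D-algebraicity. We may therefore move either endpoint of $\operatorname{supp}\mu$ to the origin, and assume that
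$$\min\operatorname{supp}\mu=0. \tag{2.2}$$
Then $H\ge0$. Almost surely there are arbitrarily large balls on which $V$ is arbitrarily small, so $0$ lies in the spectrum of $H$. By transitivity of $X$, it lies in $\operatorname{supp}\nu$. We write $N(\varepsilon)=\nu([0,\varepsilon])$.

### 2.2. Main results

An endpoint $a$ of $\operatorname{supp}\mu$ (its minimum or maximum) is *thick* if, for every $\eta>0$,
$$\mu([a-\varepsilon,a+\varepsilon])\ge\exp(-\varepsilon^{-\eta})\quad\text{for all small }\varepsilon .$$

**Theorem 2.1.** *The function $G$ is D-transcendental for every $\lambda>0$ in each of the following cases:*

1. *$X=\mathbb Z^d$, and $\mu$ has a thick endpoint that is not an atom;*
2. *$X=\mathbb T_q$;*
3. *$X=\mathbb Z$, and $\mu$ has finite support.*

**Theorem 2.2.** *Let $X=\mathbb Z^d$, and assume that $\mu$ has an atom. Let $\mathbb K$ be the countable field generated over $\mathbb Q$ by the moments of $\mu$. Then $G$ is D-transcendental for every $\lambda>0$ that is transcendental over $\mathbb K$.*

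**Remarks**

1. When $X=\mathbb Z$, the conclusions also hold for the Lyapunov exponent as a function of the energy below the spectrum, since its derivative is $-G$.
2. Two situations on $\mathbb Z^d$ remain undecided. One consists of the countably many strengths left out by Theorem 2.2, when Theorem 2.1 does not apply. The other consists of atomless laws with no thick endpoint.
3. The theorems do not exclude formulas that involve D-transcendental functions of $z$, such as Euler's Gamma function.

## 3. The exponent of a flat edge

In this section and the next, $\nu$ is any finite positive measure with compact support in $[0,\infty)$, such that $0\in\operatorname{supp}\nu$. We define $G$ on $\mathbb C\setminus[0,\infty)$ by (2.1).

We say that $\nu$ is *flat* if $N(\varepsilon)=O(\varepsilon^k)$ for every $k$. In this case $G$ is smooth on $(-\infty,0]$, and its Taylor series at $0$ is
$$\widehat G(z)=\sum_{n\ge0}m_nz^n,\qquad m_n=\int s^{-n-1}\,d\nu(s).$$
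Every algebraic differential equation satisfied by $G$ is satisfied by $\widehat G$. The ratios $m_n/m_{n-1}$ are non-decreasing, by the Cauchy–Schwarz inequality. They tend to infinity because $0\in\operatorname{supp}\nu$.

### 3.1. Series with log-convex coefficients

A series $\sum m_nz^n$ is *Gevrey of order $\sigma$* if $|m_n|\le C^{n+1}n!^\sigma$. We need the following consequence of Sibuya's theorem on exact Gevrey orders [29, Appendix 2]; see also the introduction of [11].

**Theorem 3.1.** *A D-algebraic formal power series that is Gevrey of every positive order is convergent.*

**Lemma 3.2.** *Let $f=\sum m_nz^n$ be D-algebraic, with $m_n>0$. Assume that $R_n=m_n/m_{n-1}$ is non-decreasing and unbounded. Then $R_n\asymp n^\sigma$ for some rational $\sigma>0$.*

*Proof.* Let $\theta=z\,d/dz$. Choose a non-zero polynomial $P(z,y_0,\dots,y_r)$ of minimal total degree that vanishes at $y_j=\theta^jf$. Write
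$$\frac{\partial P}{\partial y_j}(z,f,\dots,\theta^rf)=\sum_k a_{j,k}z^k,\qquad \pi_k(n)=\sum_{j=0}^r a_{j,k}(n-k)^j .$$
By minimality, the polynomials $\pi_k$ are not all zero.

**An approximate recurrence.** Put $B=(r+1)\deg P$. We claim that, for each fixed $K$,
$$\sum_{k<K}\pi_k(n)\,m_{n-k}=O(n^Bm_{n-K}). \tag{3.1}$$
The coefficient of $z^n$ in $z^e\,\theta^{j_1}f\cdots\theta^{j_l}f$ is the sum of the products $\prod_i n_i^{j_i}m_{n_i}$ over $n_1+\dots+n_l=n-e$. For large $n$, at most one index $n_i$ exceeds $n-K$. The products having such an index, collected over all monomials of $P$, give the left-hand side of (3.1).

For the remaining products we use $m_am_b\le m_{a+1}m_{b-1}$, valid for $a\ge b\ge1$. We move units to the largest index until it equals $\min(n-K,n-e)$. The other indices are then at most $K$. As $m_n$ is eventually increasing, this gives $\prod_i m_{n_i}\le C_Km_{n-K}$. There are $O(n^l)$ products, each with weight at most $n^{rl}$, and (3.1) follows.

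Taking for $K-1$ the first index $k$ such that $\pi_k\ne0$, we obtain $R_n=O(n^B)$.

**Balancing the terms.** Let $d_k=\deg\pi_k$, and let $k_1$ be the first index at which $d_k$ is maximal. Since $f$ diverges, Theorem 3.1 provides $\eta>0$ such that $R_n\ge n^{2\eta}$ for infinitely many $n$. We may assume that $2\eta(k_1+1)\le1$. Fix $K$ such that $\eta(K-k_1)>B$.

Call $n$ *good* if $R_n\le2R_{n-K}$. Because $R_n=O(n^B)$, every interval $[n,2n]$ with $n$ large contains a good integer.

Let $n$ be large and good, with $R_n\ge n^\eta$. After division by $m_n$, each non-zero term of (3.1) has size $\asymp n^{d_k}R_n^{-k}$. The terms with $k>k_1$, as well as the error term, are negligible compared with the term of index $k_1$. Hence two terms, of indices $j<k\le k_1$, have comparable sizes. This means that
$$R_n\asymp n^\sigma,\qquad \sigma=\frac{d_k-d_j}{k-j},$$
with constants independent of $n$. Since $R_n\ge n^\eta$, the exponent $\sigma$ is positive. It belongs to a fixed finite set, and $\sigma\ge1/k_1>2\eta$. In particular, $R_n\ge n^{2\eta}$.

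**Conclusion.** Start from a large $n_0$ with $R_{n_0}\ge n_0^{2\eta}$, and choose good integers $n_{i+1}\in[2n_i,4n_i]$. By induction $R_{n_{i+1}}\ge n_i^{2\eta}\ge n_{i+1}^\eta$, so the previous step applies to each of them and gives $R_{n_i}\asymp n_i^{\sigma_i}$. As $R_n$ is non-decreasing, the sequence $\sigma_i$ is eventually non-decreasing, hence eventually constant. Monotonicity extends the estimate to all $n$. ∎

### 3.2. A first criterion

**Proposition 3.3.** *If $\nu$ is flat and $G$ is D-algebraic, there is a rational $\alpha>0$ such that*
$$0<\liminf_{\varepsilon\to0}\ \varepsilon^\alpha\,|\log N(\varepsilon)|<\infty .$$

*Proof.* Lemma 3.2 gives $m_n^{1/n}\asymp n^\sigma$. Put $\alpha=1/\sigma$. We have $N(\varepsilon)\le m_n\varepsilon^{n+1}\le\varepsilon(Cn^\sigma\varepsilon)^n$. The choice $n=\lfloor(eC\varepsilon)^{-\alpha}\rfloor$ shows that the lower limit is positive.

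Suppose that it is infinite. Then for every $M$ we have $N(\varepsilon)\le C_M\exp(-M\varepsilon^{-\alpha})$ on $(0,\infty)$, and so
$$m_n=(n+1)\int_0^\infty\varepsilon^{-n-2}N(\varepsilon)\,d\varepsilon\le C_M\,\Gamma\big(1+(n+1)\sigma\big)\,M^{-(n+1)\sigma}.$$
Thus $m_n^{1/n}=o(n^\sigma)$, a contradiction. ∎

## 4. Thin edges: a linear equation for the density

We say that $\nu$ is *thin* if, for some $c_0>0$ and all small $\varepsilon$,
$$N(\varepsilon)\le\exp(-c_0/\sqrt\varepsilon).$$
For a polynomial $Q$, we abbreviate $Q(z,f,f',\dots,f^{(r)})$ to $Q[f]$.

### 4.1. From the series back to the function

**Lemma 4.1.** *If $\nu$ is thin and $Q[\widehat G]=0$, then $Q[G]=0$.*

*Proof.* For small $\delta>0$, set $n_\delta=\lfloor c_0/(6\sqrt\delta)\rfloor-1$ and
$$G_\delta(z)=\int_{s>\delta}\frac{d\nu(s)}{s-z}+\sum_{n\le n_\delta}e_nz^n,\qquad e_n=\int_{s\le\delta}s^{-n-1}\,d\nu(s).$$
This function is holomorphic for $|z|<\delta$, and agrees with $\widehat G$ up to order $n_\delta$.

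For $s\le\delta$ and $n\le n_\delta$, we have
$$(\delta/s)^{n+1}\le e^{(2n+2)\sqrt{\delta/s}}\le e^{-c_0/(3\sqrt\delta)}\,e^{2c_0/(3\sqrt s)}.$$
The last factor is $\nu$-integrable, so $\delta^{n+1}e_n\le Ce^{-c_0/(3\sqrt\delta)}$. Moreover, $|s-z|\ge s/2$ when $s>\delta$ and $|z|\le\delta/2$. Therefore $G_\delta,\dots,G_\delta^{(r)}$ are bounded on the disc $|z|\le\delta/2$, uniformly in $\delta$.

It follows that $Q[G_\delta]$ is bounded on this disc. It vanishes at $0$ to order at least $n_\delta-r$. By the Schwarz lemma, it is $O(e^{-c/\sqrt\delta})$ on the circle $|z|=\delta/4$.

At the points of this circle where $\operatorname{dist}(z,[0,\infty))\ge|z|^2$, thinness and the bound on $e_n$ give $G^{(j)}-G^{(j)}_\delta=O(e^{-c/\sqrt\delta})$ for $j\le r$. Hence, for small $z$,
$$|Q[G](z)|\le Ce^{-c/\sqrt{|z|}}\qquad\text{whenever }\operatorname{dist}(z,[0,\infty))\ge|z|^2. \tag{4.1}$$

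Now put $z=-w^2$, with $w$ in the disc $|w-a|<a$ and $a>0$ small. There $\Re w>|w|^2/(2a)$, which implies the distance condition in (4.1). So $h(w)=Q[G](-w^2)$ is bounded and holomorphic on this disc, with $\log|h(w)|\le C-c/|w|$. The integral of $\log|h|$ over the boundary circle is $-\infty$, which forces $h=0$. ∎

### 4.2. Crossing the real axis

**Proposition 4.2.** *Assume that $\nu$ is thin and $G$ is D-algebraic. Then $\nu$ has a real-analytic density $\rho$ on some interval $(0,\varepsilon_0)$. Moreover,*
$$\sum_{j=0}^r b_j\,\rho^{(j)}=0, \tag{4.2}$$
*where the $b_j$ are smooth on $[0,\varepsilon_0)$ and $b_r$ has a non-zero Taylor series at $0$.*

*Proof.* Take $Q\ne0$ of minimal total degree such that $Q[\widehat G]=0$. Let $y_r$ be the last variable that occurs in $Q$, and put $S=\partial Q/\partial y_r$. By minimality $S[\widehat G]\ne0$; let $l\ge1$ be an upper bound for its valuation. By Lemma 4.1 we have $Q[G]=0$. Differentiating, we find that $Y=(G,\dots,G^{(r)})$ solves a system
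$$Y'=F(z,Y)/S(z,Y)$$
with $F$ polynomial, wherever $S(z,Y)\neq0$.

For every $K$,
$$G(z)-\sum_{n<K}m_nz^n=z^K\int\frac{d\nu(s)}{s^K(s-z)} .$$
Hence, for each $M\ge1$, the function $G^{(j)}$ is asymptotic to $\widehat G^{(j)}$ along the curve $z=\varepsilon+i\varepsilon^M$. In particular, at $z_0=\varepsilon+i\varepsilon^{2l+1}$, the vector $Y(z_0)$ is bounded and $|S(z_0,Y(z_0))|\ge c\varepsilon^l$.

The field $F/S$ is thus holomorphic and $O(\varepsilon^{-l})$ on a polydisc of radius $c\varepsilon^l$ centred at $(z_0,Y(z_0))$. By Cauchy's existence theorem, $Y$ extends holomorphically to a disc of radius $c\varepsilon^{2l}$ around $z_0$, and is bounded there uniformly in $\varepsilon$. For small $\varepsilon$, this disc contains a disc of comparable radius centred at $\varepsilon$. So $G$ continues from the upper half-plane across an interval $(0,\varepsilon_0)$. Call the continuation $G_+$. By Stieltjes inversion, $\nu$ has the density $\rho=\Im G_+/\pi$ on this interval.

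Cauchy's estimates give, for every large $M$,
$$G_+^{(j)}(\varepsilon)-G^{(j)}(\varepsilon+i\varepsilon^M)=O(\varepsilon^{M-2l(j+1)}).$$
Hence $G_+$ is smooth on $[0,\varepsilon_0)$, with Taylor series $\widehat G$. The same is true of the boundary value $G_-=\overline{G_+}$ from below. Let $Y_\pm=(G_\pm,\dots,G_\pm^{(r)})$. Subtracting the equations $Q[G_\pm]=0$ yields (4.2), with
$$b_j(\varepsilon)=\int_0^1\frac{\partial Q}{\partial y_j}\big(\varepsilon,\,tY_+(\varepsilon)+(1-t)Y_-(\varepsilon)\big)\,dt .$$
The Taylor series of $b_r$ is $S[\widehat G]$, which is non-zero. ∎

**Corollary 4.3.** *Under the same assumptions, let $T(x)=N(\pi^2/x^2)$. Suppose that, for some constants $a_L$, the functions $a_LT(L+\cdot)$ converge to $\Phi$ in the sense of distributions as the integer $L$ tends to infinity. Then $\Phi$ satisfies a non-trivial homogeneous linear differential equation with constant coefficients.*

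*Proof.* In (4.2), replace $\rho$ by $N'$ and $d/d\varepsilon$ by $-(x^3/2\pi^2)\,d/dx$. After multiplication by a suitable power of $x$, we obtain
$$\sum_j\gamma_j(1/x)\,T^{(j)}(x)=0$$
for large $x$. Here the $\gamma_j$ are smooth up to $0$, and do not all vanish there. As $L\to\infty$, the coefficient $\gamma_j(1/(L+x))$ tends to $\gamma_j(0)$, locally uniformly with all derivatives. Hence $\sum_j\gamma_j(0)\Phi^{(j)}=0$. ∎

## 5. Lifshitz tails without an exponent

We return to the Anderson model, normalized by (2.2), and prove the first two cases of Theorem 2.1. Estimates like those below are known: see [5, 15, 30] for $\mathbb Z^d$, and [3, 13] for the tree. We give short proofs of the versions we need.

### 5.1. The lattice $\mathbb Z^d$

**Lemma 5.1.** *Let $X=\mathbb Z^d$, and let $\varepsilon$ be small.*

1. *We have $N(\varepsilon)\le\exp(-c\,\varepsilon^{-d/2})$. The bound is uniform for $\lambda\ge1$.*
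2. *If $\mu(\{0\})=0$, then $\varepsilon^{d/2}|\log N(\varepsilon)|\to\infty$.*
3. *If $0$ is thick, then $|\log N(\varepsilon)|=O(\varepsilon^{-d/2-\eta})$ for every $\eta>0$.*

*Proof.* For a cube $\Lambda$ with $L^d$ sites, let $E^{\mathrm N}$ and $E^{\mathrm D}$ be the lowest eigenvalues of $H$ on $\Lambda$ with Neumann and Dirichlet conditions. Bracketing [15, Section 6] gives
$$L^{-d}\,\mathbb P(E^{\mathrm D}\le\varepsilon)\le N(\varepsilon)\le\mathbb P(E^{\mathrm N}\le\varepsilon).$$

Fix $\beta\in(0,1/2]$ and take $L=\lfloor\beta/\sqrt\varepsilon\rfloor$. Suppose that $E^{\mathrm N}\le\varepsilon$. Let $\psi$ be a normalized ground state, and $\bar\psi$ its projection on the constants. The graph Laplacian of $\Lambda$ has gap at least $4/L^2$, so $\|\psi-\bar\psi\|\le\beta/2$.

Let $\mathcal B=\{x\in\Lambda:\lambda V_x\ge4\varepsilon/\beta^2\}$. Then $\|\psi\mathbf 1_{\mathcal B}\|\le\beta/2$, and hence $\|\bar\psi\mathbf 1_{\mathcal B}\|\le\beta$. Since $\|\bar\psi\|^2\ge1/2$, we conclude that
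$$N(\varepsilon)\le\mathbb P\big(|\mathcal B|\le2\beta^2L^d\big).$$
The sites lie outside $\mathcal B$ independently, with probability $u=\mu([0,4\varepsilon/(\lambda\beta^2)))$. As $\varepsilon\to0$, this tends to $\mu(\{0\})<1$, uniformly for $\lambda\ge1$. Choosing $2\beta^2<1-\mu(\{0\})$, we get (1) from Chernoff's bound. If $\mu(\{0\})=0$, we choose $\beta=1/2$ and get $N(\varepsilon)\le(2\sqrt u)^{L^d}$, which gives (2).

For (3), take $L=\lceil C/\sqrt\varepsilon\rceil$, with $C$ so large that the Dirichlet Laplacian has an eigenvalue below $\varepsilon/2$. Then $N(\varepsilon)\ge L^{-d}\mu([0,\varepsilon/(2\lambda)])^{L^d}$. ∎

*Proof of Theorem 2.1(1).* The measure $\nu$ is flat by Lemma 5.1(1). If $G$ were D-algebraic, the exponent of Proposition 3.3 would satisfy $\alpha>d/2$ by (2), and $\alpha\le d/2$ by (3). ∎

### 5.2. The Bethe lattice

**Lemma 5.2.** *Let $X=\mathbb T_q$. For every $\alpha>0$, we have $\varepsilon^\alpha|\log N(\varepsilon)|\to\infty$.*

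*Proof.* Fix an end of the tree, so that each vertex $x$ has one parent $x^-$ and $q$ children. The operator $Uf(x)=q^{-1/2}f(x^-)$ is an isometry, and
$$\langle f,(\kappa-A)f\rangle=\sqrt q\,\|f-Uf\|^2 .$$
Let $f$ be a unit vector supported in a set $\Omega$ with at most $M$ vertices, where $M\ge2$. Put $m=\lceil\log_q(4M)\rceil$. Since $\|U^mf\|_\infty\le q^{-m/2}$, we have $\|\mathbf 1_\Omega U^mf\|\le1/2$. Hence $m\|f-Uf\|\ge\|f-U^mf\|\ge1/2$. The restriction $A_\Omega$ of $A$ to $\Omega$ thus satisfies
$$\|A_\Omega\|\le\kappa-c/\log^2M. \tag{5.1}$$

Let $b=2\kappa+\lambda\max\operatorname{supp}\mu$. The operator $W=1-H/b$ is non-negative and has non-negative entries. Expand $\langle\delta_o,W^n\delta_o\rangle$ over closed walks of length $n$, in which pauses are allowed.

There are at most $(q+1)^{2M}$ subtrees containing $o$ with at most $M$ vertices, since each is determined by a walk around it. By (5.1), the walks visiting at most $M$ vertices contribute at most $(q+1)^{2M}\exp(-cn/\log^2M)$.

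For the other walks, we sum over all $n$. The walks that reduce to $(x_0,\dots,x_k)$ when pauses are removed have total weight $b\prod_{i=0}^k(\kappa+\lambda V_{x_i})^{-1}$. If more than $M$ vertices are visited, the mean of this weight is at most $b\kappa^{-k-1}u^M$, where $u=\mathbb E[\kappa/(\kappa+\lambda V_o)]<1$. The tree has $O(\kappa^kk^{-3/2})$ closed walks of length $k$ from $o$. So these walks contribute $O(u^M)$ on average.

Taking $M=\lfloor c'n/\log^2n\rfloor$ with $c'$ small, we obtain
$$(1-\varepsilon/b)^nN(\varepsilon)\le\mathbb E\langle\delta_o,W^n\delta_o\rangle\le C\exp(-cn/\log^2n).$$
The choice $n=\lceil\varepsilon^{-\alpha-1}\rceil$ proves the lemma. ∎

Theorem 2.1(2) follows from Lemma 5.2 and Proposition 3.3.

## 6. When $\mu$ has an atom

We now let $\lambda$ tend to infinity, which leads to quantum percolation. Keep each site of $\mathbb Z^d$ independently with probability $p\in(0,1)$, and let $H_\infty$ be the restriction of $2d-A$ to the kept sites. Define $\nu_\infty$ by
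$$\int f\,d\nu_\infty=\mathbb E\big[\mathbf 1_{\{o\text{ kept}\}}\langle\delta_o,f(H_\infty)\delta_o\rangle\big],$$
and let $G_\infty$ be its Stieltjes transform.

Write $G_\lambda$ for the Green function at strength $\lambda$. For $\Im z>2d$, we have the absolutely convergent expansion
$$G_\lambda(z)=\sum_{(x_0,\dots,x_k)}\mathbb E\prod_{i=0}^k(2d+\lambda V_{x_i}-z)^{-1},$$
over closed walks from $o$. If $\mu(\{a\})=p$, dominated convergence gives
$$G_\lambda(z+\lambda a)\longrightarrow G_\infty(z)\qquad(\lambda\to\infty), \tag{6.1}$$
locally uniformly in this half-plane.

**Proposition 6.1.** *For all $d\ge1$ and $p\in(0,1)$, the function $G_\infty$ is D-transcendental.*

*Proof.* Apply (6.1) to $\mu=p\delta_0+(1-p)\delta_1$. The corresponding densities of states converge vaguely to $\nu_\infty$. By the uniformity in Lemma 5.1(1), the measure $\nu_\infty$ is thin.

With positive probability, the cluster of $o$ is a cube with $L^d$ sites. The ground state of this cube is positive at $o$, and has energy $2d\big(1-\cos\frac\pi{L+1}\big)$. So $\nu_\infty$ has atoms accumulating at $0$. By Proposition 4.2, $G_\infty$ is not D-algebraic. ∎

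*Proof of Theorem 2.2.* The expansion of $G_\lambda$ in powers of $1/z$ has coefficients in $\mathbb K[\lambda]$. Suppose that $G_{\lambda_0}$ is D-algebraic, with $\lambda_0$ transcendental over $\mathbb K$.

Then finitely many monomials in $z,G_{\lambda_0},G'_{\lambda_0},\dots$ are linearly dependent over $\mathbb C$. Their expansions have coefficients in $\mathbb K(\lambda_0)$, so they are dependent over this field as well. We obtain a non-zero polynomial $P$ over $\mathbb K$ such that
$$P(\lambda,z,G_\lambda,\dots,G_\lambda^{(r)})=0 \tag{6.2}$$
at $\lambda=\lambda_0$. In the expansion of the left-hand side at $z=\infty$, each coefficient is an element of $\mathbb K[\lambda]$ that vanishes at $\lambda_0$. Hence (6.2) holds for all $\lambda>0$.

Replace $z$ by $z+\lambda a$, divide by the highest power of $\lambda$ in the resulting polynomial, and let $\lambda\to\infty$. By (6.1), we get a non-trivial equation for $G_\infty$. This contradicts Proposition 6.1. ∎

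## 7. Finite alloys on the line

We now prove Theorem 2.1(3). We assume (2.2), absorb $\lambda$ into $V$, and put $p=\mu(\{0\})\in(0,1)$. Let $v_*$ be the smallest positive value of $V$.

Call a site with $V_x>0$ an *impurity*, and the interval between two consecutive impurities a *cell*. The cell lengths $\ell_i$ and the impurity values $v_i$ are independent, with $\mathbb P(\ell_i=j)=(1-p)p^{j-1}$ for $j\ge1$. Consider the random continued fraction
$$\xi=\cfrac1{v_0+\cfrac1{\ell_1+\cfrac1{v_1+\cfrac1{\ell_2+\cdots}}}}\ \in(0,1/v_*].$$
It converges uniformly, because each map
$$t\longmapsto\frac1{v+1/(\ell+t)} \tag{7.1}$$
has derivative at most $(1+v_*)^{-2}$ on $[0,\infty)$. Let $\xi'$ be an independent copy of $\xi$.

### 7.1. The modulation of the tail

**Proposition 7.1.** *As the integer $L$ tends to infinity,*
$$p^{-L}N\Big(\frac{\pi^2}{(L+x)^2}\Big)\longrightarrow\Phi(x):=\frac{(1-p)^2}{p}\sum_{j\in\mathbb Z}p^j\,\mathbb P(j+\xi+\xi'>x)$$
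*at every continuity point of $\Phi$, and in the sense of distributions.*

*Proof.* Fix $x$, and write $E=\pi^2/(L+x)^2=2-2\cos\omega$, so that $\omega=\pi/(L+x)+O(L^{-3})$.

**Bracketing.** The form $\sum(u_{n+1}-u_n)^2+\sum V_nu_n^2$ and the squared norm $\sum u_n^2$ are sums over cells, provided that each impurity gets weight $1/2$ in its two cells. Group the cells into blocks of $B$ consecutive cells.

For one block, let $n^+$ be the number of eigenvalues at most $E$ when its two end values are free. Let $n^-$ be this number when they are set to $0$. There are $(1-p)/B$ blocks per site. By the min-max principle and the law of large numbers,
$$\frac{1-p}B\,\mathbb E\,n^-\le N(E)\le\frac{1-p}B\,\mathbb E\,n^+. \tag{7.2}$$

**Counting in one block.** Fix one of the two boundary conditions. Place the $i$-th cell at $[0,\ell]$, and fix all other lengths and all values in the block. Let $u$ solve the eigenvalue equation at energy $E$, with the boundary condition at the left end of the block. The ratio
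$$\xi_i(E)=\frac{u_0}{u_1-u_0}$$
is a rational function of $E$. At $E=0$ the solution is affine on each cell, and passing from one cell to the next transforms this ratio by (7.1). Its initial value is $2/v$ at a free end of value $v$, and $0$ at a clamped end. In particular, $\xi_i:=\xi_i(0)$ lies in $[0,2/v_*]$.

On $[0,\ell]$, the solution is proportional to $\sin(\omega n+\varphi)$, where
$$\tan\varphi=\frac{\xi_i(E)\sin\omega}{1+\xi_i(E)(1-\cos\omega)} .$$
Thus $\varphi$ is analytic near $\omega=0$, and $\varphi=\omega(\xi_i+o(1))$. Starting from the right end, we define $\xi_i'$ and a phase $\tilde\varphi$ in the same way.

The two solutions match exactly when $\omega\ell+\varphi+\tilde\varphi\in\pi\mathbb Z$. This quantity increases from $0$ for small $\omega$, and all eigenvalues are simple and positive. For small $\omega$, the number of eigenvalues at most $E$ is therefore
$$\Big\lfloor\frac\omega\pi\big(\ell+\xi_i+\xi'_i+o(1)\big)\Big\rfloor, \tag{7.3}$$
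where the $o(1)$ does not depend on $\ell$.

**The limit in $L$.** First apply (7.3) to a single cell with free ends. As $V$ takes finitely many values, the error is uniform. The count is zero if $\ell<L-C$, for a large constant $C=C(x)$, and it is $O(1+|\ell-L|)$ otherwise. In the latter case we call the cell *long*.

By min-max, $n^\pm$ is at most the sum of these single-cell counts. So blocks with no long cell contribute nothing to $\mathbb E\,n^\pm$, and blocks with at least two contribute $O(p^{2L})$.

Suppose now that only the $i$-th cell is long, with length $L+j$. This length has probability $(1-p)p^{L+j-1}$. For fixed $j$ and fixed other data, (7.3) tends to $1$ if $j+\xi_i+\xi_i'>x$, and to $0$ if $j+\xi_i+\xi'_i<x$. The bound $O(1+|j|)$ lets us pass to the limit in (7.2), and we obtain
$$\liminf_{L\to\infty}p^{-L}N(E)\ge\frac{(1-p)^2}{pB}\sum_{i=1}^B\sum_{j\in\mathbb Z}p^j\,\mathbb P(j+\xi_i+\xi_i'>x),$$
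with clamped ends. The upper limit is at most the same expression with free ends, and with $\ge x$ in place of $>x$.

**The limit in $B$.** The maps (7.1) are uniform contractions. Hence, when $i$ is far from both ends, the pair $(\xi_i,\xi'_i)$ is uniformly close to a copy of $(\xi,\xi')$. As $B\to\infty$, both bounds tend to $\Phi(x)$ if $\Phi$ is continuous at $x$. All the functions of $x$ involved are monotone, so the convergence also holds in $L^1_{\mathrm{loc}}$. ∎

### 7.2. Infinitely many harmonics

Put $\tau=-\log p$. For a bounded random variable $Y$, define the measure
$$\mathfrak m_Y=\sum_{j\in\mathbb Z}p^j\,\mathrm{Law}(j+Y).$$
Then $e^{\tau x}\mathfrak m_Y$ is $1$-periodic, and its $k$-th Fourier coefficient is $\mathbb E\,e^{(\tau-2\pi ik)Y}$.

**Lemma 7.2.** *The number $\mathbb E\,e^{(\tau-2\pi ik)\xi}$ is non-zero for infinitely many $k\in\mathbb Z$.*

*Proof.* Assume the contrary. Then $\mathfrak m_\xi$ has a density $g$, equal to $e^{-\tau x}$ times a trigonometric polynomial. So $g$ is a non-zero entire function. Since $\mathrm{Law}(\xi)\le\mathfrak m_\xi$, the variable $\xi$ has a density $f$, and $g(x)=\sum_{j\in\mathbb Z}p^jf(x-j)$. All identities between densities are understood almost everywhere.

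Let $\ell$ be a cell length independent of $\xi$. The variable $Z=\ell+\xi$ has the density
$$f_Z(x)=\frac{1-p}p\sum_{j\ge1}p^jf(x-j)=\frac{1-p}p\Big(g(x)-\sum_{j\ge0}p^{-j}f(x+j)\Big).$$
On the other hand, $\xi$ has the law of $Z/(1+v_0Z)$, with $v_0$ independent of $Z$. This expresses $f$ in terms of $f_Z$. For $x>0$ we obtain
$$f_Z(x)=\frac{1-p}p\,g(x)-\sum_{\substack{j\ge0,\ v>0\\ x+j<1/v}}\frac{\mu(\{v\})}{p^{j+1}}\,f_Z\big(M_{v,j}(x)\big)\,M_{v,j}'(x), \tag{7.4}$$
where the sum is finite and
$$M_{v,j}(x)=\frac{x+j}{1-v(x+j)} .$$

In each term, $0<1/M_{v,j}(x)\le1/x-v_*$. So for $x\in(1/2,1)$, repeated substitution of (7.4) into itself stops after at most $2/v_*$ steps. Only finitely many inequalities decide which terms occur, so these terms are the same throughout some open subinterval $I$. Also $f_Z=0$ on $I$, because $Z>1$. Hence
$$g(x)+\sum_Wc_W\,g(W(x))\,W'(x)=0\qquad(x\in I), \tag{7.5}$$
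where the $c_W$ are constants and $W$ runs over finitely many non-empty compositions of the maps $M_{v,j}$.

Each such $W$ has a finite pole. Indeed, if $y>0$ and $y+j<1/v$, then $M_{v,j}$ maps the bounded interval $[y,1/v-j)$ increasingly onto $[M_{v,j}(y),\infty)$. By induction, for $x\in I$, the map $W$ sends some bounded interval $[x,x_W)$ increasingly onto $[W(x),\infty)$.

Thus $W(\infty)$ is finite, and $g(W(x))W'(x)=O(|x|^{-2})$ as $x\to\infty$ in $\mathbb C$. The identity (7.5) extends to $\mathbb C$ minus a finite set, and shows that $g$ tends to $0$ at infinity. By Liouville's theorem $g=0$, a contradiction. ∎

*Proof of Theorem 2.1(3).* Suppose that $G$ is D-algebraic. The measure $\nu$ is thin by Lemma 5.1(1). By Proposition 7.1 and Corollary 4.3, we have $\chi(d/dx)\Phi=0$ for some non-zero polynomial $\chi$.

Now $-\Phi'$ is a positive multiple of $\mathfrak m_{\xi+\xi'}$. Comparing Fourier coefficients gives
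$$\chi(2\pi ik-\tau)\,\big(\mathbb E\,e^{(\tau-2\pi ik)\xi}\big)^2=0\qquad\text{for all }k\in\mathbb Z .$$
By Lemma 7.2, the polynomial $\chi$ has infinitely many roots, which is impossible. ∎

## 8. An application to cogrowth series

Let $\Gamma$ be a group with a finite symmetric generating set $S$. Let $p_n$ be the probability that the simple random walk is back at the identity at time $n$. The cogrowth series is $\sum_n|S|^np_nt^n$.

**Theorem 8.1.** *Let $\Gamma$ be amenable and not virtually nilpotent. If its cogrowth series is D-algebraic, there is a rational $\gamma\in(0,1)$ such that*
$$0<\liminf_{n\to\infty}\ n^{-\gamma}|\log p_{2n}|<\infty .$$

*Proof.* Let $P$ be the Markov operator of the walk, and $\nu$ the spectral measure of $1-P^2$ at the identity. Then $p_{2n}=\int(1-s)^n\,d\nu(s)$, so that
$$(1-\varepsilon)^nN(\varepsilon)\le p_{2n}\le N(\varepsilon)+e^{-n\varepsilon}. \tag{8.1}$$
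Kesten's criterion gives $0\in\operatorname{supp}\nu$. By the theorems of Gromov and Varopoulos, $p_{2n}$ decays faster than any power of $n$; see [4, Section 4]. Hence $\nu$ is flat.

The series $\sum p_{2n}t^n=t^{-1}G(1-1/t)$ is D-algebraic by the closure properties, so Proposition 3.3 provides an exponent $\alpha$. Put $\gamma=\alpha/(1+\alpha)$. The right inequality in (8.1), with $\varepsilon=n^{-1/(1+\alpha)}$, shows that the lower limit is positive. If it were infinite, the left inequality with $n=\lceil\varepsilon^{-1-\alpha}\rceil$ would give $\varepsilon^\alpha|\log N(\varepsilon)|\to\infty$, contrary to the choice of $\alpha$. ∎

**Corollary 8.2.** *Let $\Gamma$ be $\mathbb Z\wr\mathbb Z^d$ with $d\ge1$, or a free solvable group of rank $d\ge2$ and derived length at least $2$. Then the cogrowth series of $\Gamma$ is D-transcendental for every finite symmetric generating set.*

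*Proof.* For $\mathbb Z\wr\mathbb Z^d$ [22] and for the free metabelian group of rank $d$ [25],
$$|\log p_{2n}|\asymp n^{d/(d+2)}(\log n)^{2/(d+2)} .$$
For larger derived length, $|\log p_{2n}|=n^{1-o(1)}$ [25]. These estimates do not depend on $S$ [21], and none of them is compatible with Theorem 8.1. ∎

The group $\mathbb Z\wr\mathbb Z$ embeds in $GL_2(\mathbb R)$, as the affine group generated by $x\mapsto x+1$ and $x\mapsto\pi x$. Katzarkov, Kontsevich and Stanley asked whether cogrowth series of linear groups are always D-algebraic; see [20, Section 1.2]. Corollary 8.2 shows that this fails among solvable groups of exponential growth. For background on the classes of series and on the return probabilities used here, see [23] and [24] respectively.
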